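\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\Fp}{\mathcal F_{\rm phys}}

\begin{document}

\title{Quantum electrodynamics in the null-plane gauge at finite switching:
exact gauge terms and physical unitarity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acevedo and Pimentel argued that the gauge terms of the null-plane photon
commutator drop out of the physical $S$-matrix, provided that the adiabatic
limit exists. We dispense with this hypothesis by evaluating these terms
exactly. When the coupling is switched by a test function of the light-front
time, they are equivalent at all orders to a single dipole term without
spurious poles. We use this to construct null-plane QED with a massless photon,
to all orders, as an exactly unitary and causal scattering operator on the
neutral sector of the transverse Fock space. No normalization terms beyond those
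of Feynman gauge are needed. The result is sharp in two respects: on charged
states the operator already fails to exist at first order, and on neutral states
the dipole term can survive the adiabatic limit.
\end{abstract}

\maketitle

\section{Introduction}

In light-front dynamics \cite{Dirac} the evolution parameter is
$x^+=(x^0+x^3)/\sqrt2$. In the null-plane gauge $A^+=0$, quantum electrodynamics
(QED) is expected to have a trivial vacuum and to need only transverse photons
\cite{KS}. The price is a spurious pole in the photon two-point function,
\begin{equation}\label{W}
W_{ab}(x)=\int d\tilde k\left(-g_{ab}+\frac{k_a\eta_b+\eta_ak_b}{k_-}\right)e^{-ikx},
\qquad d\tilde k=\frac{\Theta(k_-)\,d^3\bm k}{(2\pi)^32k_-}.
\end{equation}
Here $\eta_a=\partial_ax^+$, $\bm x=(x^-,x^\perp)$, $\bm k=(k_-,k_\perp)$, and
$k^2=2k_+k_--k_\perp^2$ is on shell. The terms containing $\eta$ are the
\emph{gauge terms}.

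The equivalence of this theory with covariant QED has been studied since
Refs.~\cite{Yan,TER}, mostly by comparing Feynman integrals; see
Refs.~\cite{MS,MPXB,BM}. All-order comparisons of regularized Green functions
are given in Ref.~\cite{PFP}, and unitary adiabatic switching in light-front
perturbation theory is developed in Ref.~\cite{Munier}. Potentials on the
physical Fock space have also been analysed microlocally, but that analysis
excludes lightlike directions \cite{Gass}.

Acevedo and Pimentel \cite{AP1,AP2} treat the problem in a null-plane version of
the causal perturbation theory (CPT) of Epstein and Glaser \cite{EG}. They
conclude in Ref.~\cite{AP2} that the gauge terms never contribute to physical
matrix elements. Their argument assumes that the adiabatic limit exists, and
discards terms in which a derivative acts on the switching function. The
covariant proofs of physical unitarity and gauge independence in CPT likewise
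hold up to such divergences \cite{Hurth,ASD}. In QED the adiabatic limit exists
for Green functions \cite{BS,Duch1}, but in general not for the $S$-operator
\cite{Duch2}. D\"utsch and Fredenhagen \cite{DF} avoid the limit by constructing
local observables, at the cost of deforming the physical state space.

We keep the free physical Fock space and discard nothing. The coupling is
switched by a real function $\gamma\in C_c^\infty(\mathbb R)$ of $x^+$ alone.
The problem of null-plane CPT is then to find a formal series
$S(\gamma)=\sum_nS^{(n)}(\gamma)$, with $S^{(n)}$ of order $e^n$, such that
\begin{align}
&S(\gamma)=1+ie\int d^4x\,\gamma(x^+)j^a(x)A_a(x)+O(e^2),\label{ax1}\\
&S(\gamma_1+\gamma_2)=S(\gamma_1)S(\gamma_2)\quad
\text{if }\operatorname{supp}\gamma_1>\operatorname{supp}\gamma_2,\label{ax2}\\
&S(\gamma)^\dagger S(\gamma)=S(\gamma)S(\gamma)^\dagger=1,\qquad
S(\gamma)\Omega=\Omega.\label{ax3}
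\end{align}
Here $j^a$ is the free Dirac current, $\Omega$ is the vacuum, and operator
products are computed with the full function \eqref{W}.

Let $\Delta^+_\mu$ and $\Delta^F_\mu$ be the Wightman and time-ordered two-point
functions of a scalar field of mass $\mu$. We prove that the problem is solved
by \emph{covariant} CPT with the photon line
\begin{align}
K_{ab}(x,y)&=\left[-g_{ab}\gamma(x^+)\gamma(y^+)
+2\eta_a\eta_bV(x^+,y^+)\frac{\partial}{\partial\mu^2}\right]\Delta^F_\mu(x-y),\label{K}\\
V(s,t)&=\frac{\gamma'(s)\gamma(t)-\gamma(s)\gamma'(t)}{s-t}\in C_c^\infty(\mathbb R^2),\label{V}
\end{align}
and that the regulator $\mu$ can be removed, in norm and at every order, on
neutral states. The term with $V$ is the exact value of the gauge terms. It
vanishes when $x^+$ and $y^+$ lie in one interval on which $\gamma$ is constant
or exponential. To our knowledge, neither Eq.~\eqref{K} nor an all-order
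solution of Eqs.~\eqref{ax1}--\eqref{ax3} with local normalization has been
given before. That a coupling depending on a null coordinate fits the light-cone
gauge at the level of the action was observed in another context by Das,
Michelson, Narayan and Trivedi \cite{DMNT}.

Section \ref{sec:gauge} evaluates the gauge terms and solves the problem for
$\mu>0$. Section \ref{sec:massless} removes $\mu$. Section \ref{sec:second}
shows that neither neutrality nor the term $V$ can be dropped, and
Sec.~\ref{sec:conc} concludes. The appendices contain the decay estimates and
the discussion of normalizability. The electron mass is set to $1$, and
$0<\mu<1/2$. We write $\langle k\rangle=1+\sum_i|k_i|$ and
$\hat\gamma(\omega)=\int dt\,\gamma(t)e^{i\omega t}$. Constants $C,c$ may depend
on the order and on the number of derivatives taken, but never on $\mu$.

\section{Quantum gauge invariance at finite switching}\label{sec:gauge}

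\subsection{Fock space}

As in massive light-front QED \cite{Soper}, we put
$k_+=(k_\perp^2+\mu^2)/2k_-$ and give the field $A$ three polarizations. In the
components $(+,\perp,-)$ they are
\begin{equation}
\varepsilon_i^a=\left(0,\delta_i^j,-k_i/k_-\right)\quad(i=1,2),\qquad
\varepsilon_3^a=\left(0,0,\mu/k_-\right).
\end{equation}
All three have positive norm, and summing over them gives Eq.~\eqref{W}. In the
variables $\bm k$, the Fock space $\mathcal F$ of photons, electrons and
positrons does not depend on $\mu$. Its subspace $\Fp$ without photons of the
third kind is the physical space of Ref.~\cite{AP2}. The action on $\mathcal F$
of translations in $\bm x$, of transverse rotations, and of the null rotations
\begin{equation}\label{null}
x^+\to x^+,\qquad x^\perp\to x^\perp+\beta x^+,\qquad
x^-\to x^-+\beta\cdot x^\perp+\tfrac12\beta^2x^+
\end{equation}
is also independent of $\mu$, and $A$ is covariant under them.

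Let $\mathcal D$ be the space of finite-particle vectors whose wave functions,
in the light-front helicity basis, are Schwartz functions of the $\bm k_i$
supported in $k_{i-}\geq0$. The electric charge is $Q=\int d^3\bm x\,j^+$.

\subsection{Local transition distributions}

To label the photon lines we use auxiliary real scalar fields $\phi_l$ of masses
$M_l$. The covariant time-ordered products $T$ of the fields $j^a$ and
$j^a\phi_l$ can be chosen with the following standard properties (see
Appendix~\ref{app:norm}).
\begin{itemize}
\item[(T1)] They satisfy causal factorization, unitarity and the Wick expansion.
They are symmetric, Poincar\'e covariant, and invariant under charge conjugation
and under relabelling of the $\phi_l$ \cite{EG}.
\item[(T2)] The Ward--Takahashi identity $\partial_a^zT(j^a(z),\dots)=0$ holds
\cite{DHS,DF}.
\item[(T3)] Write $\Delta^F_M(x)=H_M(x)+M^2\log(M^2)F(M^2x^2)$, where $F$ is
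entire, $F(0)=1/16\pi^2$, and $H_M$ is smooth in $M^2$. The numerical
distributions with lines $H_{M_l}$ are smooth in the $M_l^2$, including at
$M_l=0$ \cite{HW,BDF}.
\end{itemize}

\textit{Definition.---} Let $h\in C_c^\infty(\mathbb R^3)$ be real, and let
$B_a$ be a classical field with compact support in $x^+$. We set
\begin{align}\label{Sdef}
\mathcal S_h[B]={}&\sum_{r,n}\frac{(ie)^{2r+n}}{2^rr!\,n!}\int
\prod_{l=1}^r\left[-g_{a_lb_l}\gamma(x_l^+)\gamma(y_l^+)
+2\eta_{a_l}\eta_{b_l}V(x_l^+,y_l^+)\frac{\partial}{\partial M_l^2}\right]\nonumber\\
&\times\Big\langle T\Big(\prod_{l=1}^r(j^{a_l}\phi_l)(x_l)\,(j^{b_l}\phi_l)(y_l)
\prod_{i=1}^nj^{c_i}(z_i)\Big)\Big\rangle_\phi\,
\prod_{i=1}^nB_{c_i}(z_i)\bigg|_{M_l=\mu}.
\end{align}
Each vertex is integrated with the measure $h(\bm x)d^4x$, and
$\langle\cdot\rangle_\phi$ is the vacuum expectation in the $\phi_l$. We put
$Z_h=(\Omega,\mathcal S_h[0]\Omega)$.

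Thus $\mathcal S_h$ is the sum of the renormalized diagrams with photon lines
$K$. Let $K^+$ be given by Eq.~\eqref{K} with $\Delta^+_\mu$ in place of
$\Delta^F_\mu$. Let $\star$ be the product of Dirac operators combined with all
contractions, by $K^+$, of fields $B$ on the left with fields $B$ on the right.
A line $\phi_l$ joining two different $T$-products gives a factor
$\Delta^+_{M_l}$ and leaves a current at each end. Therefore (T1) implies
\begin{equation}\label{star}
\mathcal S_h^\dagger\star\mathcal S_h=\mathcal S_h\star\mathcal S_h^\dagger=1,\qquad
\mathcal S_h^{\gamma_1+\gamma_2}[B_1+B_2]
=\mathcal S_h^{\gamma_1}[B_1]\star\mathcal S_h^{\gamma_2}[B_2].
\end{equation}
In the second identity, $\gamma_1$ and $B_1$ are later in $x^+$ than $\gamma_2$
and $B_2$, and $K^+$ is formed with $\gamma_1+\gamma_2$. It holds because a
point with larger $x^+$ is never in the causal past of one with smaller $x^+$.

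\subsection{Integration over the null plane}

By $h\to1$ we mean $h(\bm x)=h_0(\epsilon\bm x)$ with $h_0(0)=1$ and
$\epsilon\to0$. A null slab contains entire light rays, so this limit does not
follow from finite propagation speed. It rests on the next estimate, which is
proved in Appendix~\ref{app:decay}.

\textbf{Lemma 1:} \textit{Let $t(x_1,\dots,x_n)$ be a connected numerical
distribution in the Wick expansion of Eq.~\eqref{Sdef}. Let
$f\in C_c^\infty(\mathbb R^n)$, and let $\rho\in C_c^\infty(\mathbb R^3)$ have
integral one. Then
$\tau(k)=\int t(x)f(x^+)\rho(\bm x_1)e^{i\sum k_vx_v}dx$ exists and is smooth.
For all $w$ and $N$,}
\begin{equation}\label{tau}
|\partial^w\tau(k)|\leq C\mu^{-c}\langle k\rangle^c
\Big(1+\Big|\sum_vk_{v+}\Big|\Big)^{-N},
\end{equation}
\textit{with $c$ independent of $N$.}

\textbf{Lemma 2:} \textit{Let $B$ be a finite sum of free fields of mass $\mu$,
with polarization vectors polynomial in $k$ and $1/k_-$, each multiplied by a
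test function of $x^+$. As $h\to1$, the coefficients of
$\no{\mathcal S_h[B]}/Z_h$, their adjoints and their products converge on
$\mathcal D$ to operators preserving $\mathcal D$. The limit series and its
adjoint leave $\Omega$ fixed.}

\textit{Proof:} Division by $Z_h$ removes the vacuum diagrams. Let $k_v$ be the
sum of the on-shell momenta leaving the vertex $v$ minus those entering it. Up
to spinors and polarization vectors, a connected diagram has the kernel
\begin{equation}\label{kernel}
(2\pi)^3\int\prod_vd^3\bm q_v\,\tilde h_0(\bm q_v)\,
\delta^3\Big(\sum_v(\bm k_v+\epsilon\bm q_v)\Big)\,\tau(k+\epsilon\bm q),
\end{equation}
where $\tilde h_0$ is a Schwartz function of integral one. On the mass shells
$1/k_-\leq2k_+/\mu^2$. Hence $\mathcal D$ consists of the smooth wave functions
that decrease rapidly in the total energy, together with their derivatives.

Suppose that the diagram has both incoming and outgoing particles. Use the delta
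function to eliminate one incoming momentum. The outgoing $\sum k_-$ is then
controlled by the incoming one, and by Eq.~\eqref{tau} so is the outgoing
$\sum k_+$. The result lies in $\mathcal D$ and converges there by dominated
convergence.

If instead all particles are outgoing, or all incoming, then
$|\sum k_+||\sum k_-|\geq\mu^2/2$. The kernel decreases rapidly in both
$\sum k_+$ and $\sum k_-/\epsilon$, so it tends to zero in $\mathcal D$. This
also proves that $\Omega$ is fixed. Products converge by the Banach--Steinhaus
theorem. $\blacksquare$

\textit{Definition.---} The regularized scattering operator is
$S_\mu(\gamma)=\lim_{h\to1}\no{\mathcal S_h[\gamma A]}/Z_h$.

\subsection{Evaluation of the gauge terms}

\textbf{Lemma 3:} \textit{In the limit $h\to1$, the contraction
$\gamma(x^+)\gamma(y^+)W_{ab}(x-y)$ between two factors $\mathcal S_h/Z_h$, or
their adjoints, can be replaced by $K^+_{ab}(x,y)$.}

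\textit{Proof:} By (T2), a leg carrying a gradient $\partial_au$ is equivalent
to one carrying $-u\,\partial_ah$ in place of $h\,\partial_au$. Since
$\partial_ah=\epsilon(\partial_ah_0)(\epsilon\bm x)$, the proof of Lemma~2 shows
that such a leg gives zero in the limit. Take $u=\gamma(x^+)e^{\mp ikx}$, write
$s=x^+$ and $t=y^+$, and let $\simeq$ denote equality up to these gradients.
Then
\begin{equation}
k_a\gamma(s)e^{-ikx}\simeq-i\eta_a\gamma'(s)e^{-ikx},\qquad
k_b\gamma(t)e^{iky}\simeq i\eta_b\gamma'(t)e^{iky}.
\end{equation}
The gauge terms of each contraction therefore become
\begin{align}\label{key}
\gamma(s)\gamma(t)\int d\tilde k\,\frac{k_a\eta_b+\eta_ak_b}{k_-}e^{-ik(x-y)}
&\simeq\eta_a\eta_bV(s,t)\int d\tilde k\,\frac{-i(s-t)}{k_-}e^{-ik(x-y)}\nonumber\\
&=2\eta_a\eta_bV(s,t)\frac{\partial}{\partial\mu^2}\Delta^+_\mu(x-y).
\end{align}
The last step uses that $d\tilde k$ is independent of $\mu$ and that
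$\partial k_+/\partial\mu^2=1/2k_-$. By Eq.~\eqref{V}, $(s-t)V(s,t)$ is a sum of
two products. Every expression above is thus a contraction of fields of the type
allowed in Lemma~2, so all the limits exist. $\blacksquare$

\subsection{Unitarity and causality of the scattering operator}

\textbf{Theorem 1:} \textit{For $\mu>0$, $S_\mu(\gamma)$ satisfies
Eqs.~\eqref{ax1}--\eqref{ax3} on $\mathcal D$, at all orders and in every charge
sector.}

\textit{Proof:} Equation \eqref{ax1} is the term $r=0$, $n=1$ of
Eq.~\eqref{Sdef}. In Eq.~\eqref{star}, substitute $B=\gamma A$, normal order,
and divide by the vacuum factors. By Lemmas 2 and 3 and Wick's theorem, each
$\star$-product converges to the operator product on $\mathcal F$. Hence
Eqs.~\eqref{ax2} and \eqref{ax3} hold up to numerical factors. Applying both
sides to $\Omega$ shows that these factors equal one. $\blacksquare$

The coefficient $S_\mu^{(n)}$ is a continuous homogeneous polynomial of degree
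$n$ in $\gamma$. It therefore defines a symmetric transition distribution in
$x_1^+,\dots,x_n^+$, which Eq.~\eqref{ax2} orders chronologically.

\section{The massless photon}\label{sec:massless}

\textbf{Theorem 2:} \textit{Let $\Psi\in\mathcal D\cap\Fp$ with $Q\Psi=0$. Let
$X_\mu$ be a finite product of operators $S^{(n)}_\mu(\gamma)$ and their
adjoints, with arbitrary orders and switching functions. As $\mu\to0$,
$X_\mu\Psi$ converges in norm to a vector of $\Fp$, with error $O(\mu^\delta)$
for some $\delta>0$. These limits span a dense domain in the neutral sector of
$\Fp$. On it they define a series $S(\gamma)$ that satisfies
Eqs.~\eqref{ax1}--\eqref{ax3} at all orders, with the massless transverse field
$A$.}

The dangerous photons move almost along the $x^-$ axis, with $k_+\sim1$,
$k_\perp\sim\lambda$ and $k_-\sim\lambda^2$ for small $\lambda$. We use an
induction on scales of the kind introduced in Refs.~\cite{Polchinski,KK},
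adapted to this anisotropic region.

\subsection{Decomposition into scales}

Put $|\bm k|_*=(k_\perp^4+k_-^2)^{1/4}$, and define $|\bm x|_*$ in the same way.
The weight $|w|$ of a derivative $\partial^w$ in the spatial momenta counts each
transverse derivative once and each $\partial/\partial k_-$ twice. A photon leg
with current index $a$ has the dimension
\begin{equation}
d_+=0,\qquad d_\perp=1,\qquad d_-=2.
\end{equation}

Fix $\mu/2\leq\mu'\leq\mu$ and expand $(X_\mu\Psi,X_{\mu'}\Psi)$ into diagrams.
We give each factor its own coupling constant and its own field $B$, and
``order'' means the total order. A photon line inside one factor is
\emph{internal}; it is $K$ or its complex conjugate. A photon line between two
factors is \emph{cut}; it is a contraction of two fields $\gamma A$, whose
masses may be $\mu$ or $\mu'$.

Let $\lambda_j=2^{-j}$, and choose $J$ with $\mu/2<\lambda_J\leq\mu$. Let $\chi$
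be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0\leq j<J$
we define the lines of scale $j$ as follows. A cut line is multiplied by
$1-\chi(|\bm k|_*/\lambda_j)$. An internal line is replaced by
\begin{equation}\label{Kj}
\chi(\lambda_j|\bm x-\bm y|_*)\left[K_{ab}-\frac{\log\mu}{4\pi^2}\,\eta_a\eta_bV\right],
\end{equation}
with $\mu'$ for $\mu$ where appropriate. The lines of scale $J$ are the original
ones. Fermion lines, and lines ending on $\Psi$, are never changed. We denote by
$C_j$ the difference between the lines of scales $j$ and $j-1$.

Next attach $r$ free photon legs. Each carries $\zeta(x^+)e^{ikx}$, with $k$ off
shell and $\zeta\in C_c^\infty$ equal to one on the supports of all the
switching functions. Let $d$ be the sum of their dimensions. With lines of scale
$j$, define:
\begin{itemize}
\item $U^j_r$, for $r\geq1$, as the sum of the connected diagrams not attached
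to $\Psi$, with the factor $\delta^3(\sum\bm k)$ omitted;
\item $O^j_r$ as the sum of the diagrams all of whose components are attached to
a copy of $\Psi$.
\end{itemize}
The vacuum diagrams sum to one by Lemma~2, so $O^J_0=(X_\mu\Psi,X_{\mu'}\Psi)$.

The lines $C_j$ are still singular on the light cone. Let
$\varphi\in C_c^\infty(\mathbb R^4)$ have small support, integral one, and
vanishing moments of orders $1,\dots,N$. For $\Lambda\geq1$, let $C_j^\Lambda$
be obtained from $C_j$ by inserting $\hat\varphi(k/\Lambda)$ in the momentum
integral of the underlying two-point function. The following is proved in
Appendix~\ref{app:decay}.

\textbf{Lemma 4:} \textit{(a) Consider a diagram of $U$ or $O$ whose photon
lines are of scale $j-1$ or equal to $C_j$. Replacing $C_j$ by $C_j^\Lambda$
changes each of its derivatives by at most
$C\mu^{-c}\langle k\rangle^{c+N}\Lambda^{-N}$, with $c$ independent of $N$.}

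\textit{(b) For $j<J$, each derivative of $U^j_r$ and $O^j_r$ is bounded by
$C\lambda_j^{-c}\langle k\rangle^c$. Moreover, $O^j_0$ differs by at most
$C\mu^{1/2}\lambda_j^{-c}$ from a number independent of $\mu$ and $\mu'$.}

\textbf{Lemma 5:} \textit{For every $p$ and $w$, the Fourier transform of
$C^\Lambda_{j,ab}$ in $x^+$, $y^+$ and $\bm x-\bm y$ satisfies}
\begin{equation}\label{slice}
|\partial^w\hat C^\Lambda_{j,ab}(\omega,\omega',\bm k)|\leq
C\Lambda^c|\log\mu|\,\lambda_j^{d_a+d_b-4-|w|}
\left(1+|\omega|+|\omega'|+|\bm k|_*/\lambda_j\right)^{-p},
\end{equation}
\textit{with $c$ independent of $\varphi$.}

\textit{Proof:} We first show that a complete mollified line, as a function of
$(x^+,y^+,\bm k)$, has derivatives $\partial^w$ bounded by
\begin{equation}\label{symbol}
C\Lambda^c(\mu+|\bm k|_*)^{d_a+d_b-4-|w|}\langle\bm k\rangle^{-p},
\end{equation}
also after any number of time derivatives.

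For an internal line, consider
$G(\kappa,\sigma)=\int d\omega\,f(\omega)/(2\omega\kappa-\sigma+i0)$ with $f$ a
Schwartz function. It is homogeneous of degree $-1$. It is smooth on
$\sigma\geq0$ away from the origin, because the Hilbert transform of $f$ is
smooth and has the same expansion in inverse powers at $+\infty$ and $-\infty$.
Its derivatives are controlled by Schwartz seminorms of $f$, which in our case
are $O(\Lambda^c\langle\bm k\rangle^{-p})$. Put $\kappa=k_-$ and
$\sigma=k_\perp^2+\mu^2$. Then $G$ gives Eq.~\eqref{symbol} for the term
$g_{ab}$, where $d_a+d_b=2$, and $\partial_\sigma G$ gives it for the term
$\eta_a\eta_b$, where $d_a+d_b=0$.

For a cut line, $\sum\varepsilon_a\varepsilon_b/k_-$ is homogeneous of degree
$d_a+d_b-4$ when $k_\perp,\mu,\mu'$ have degree one and $k_-$ has degree two. It
multiplies a Schwartz function of the frequencies $k_+$. These have degree zero,
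and the decrease in them makes the product flat at $k_-=0$. This proves
Eq.~\eqref{symbol}, and for cut lines Eq.~\eqref{slice} follows at once.

For internal lines, decompose Eq.~\eqref{symbol} dyadically in $|\bm k|_*$ and
transform to $\bm z=\bm x-\bm y$. For $|\bm z|_*\geq1$, a derivative of weight
$|w|$ in $\bm z$ is then bounded by
$C\Lambda^c|\log\mu|\,|\bm z|_*^{-d_a-d_b-|w|}(1+\mu|\bm z|_*)^{-p}$. Multiply
by the cutoffs in Eq.~\eqref{Kj} and transform back. Since the region
$|\bm z|_*\lesssim1/\lambda_j$ has volume of order $\lambda_j^{-4}$, we obtain
Eq.~\eqref{slice}. The subtracted constant obeys the same bound. $\blacksquare$

\subsection{Consequences of the Ward--Takahashi identity}

\textbf{Lemma 6:} \textit{(a) $U^j_r$ and $O^j_r$ vanish whenever a leg with
index $+$ has $\bm k=0$.}

\textit{(b) If $d+|w|<4$, then $\partial^wU^J_r$ vanishes at zero spatial
momenta, for all frequencies.}

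\textit{Proof:} (a) Let $X$ denote the other entries of a $T$-product, and let
$f\in C_c^\infty(\mathbb R)$. Choose $f_1$ later than $X$ and with the same
integral as $f$. Then $(f-f_1)\eta_a$ is the gradient of a test function of
$x^+$. By (T2) and causal factorization,
\begin{equation}
\int d^4x\,f(x^+)\,T(j^+(x),X)=\Big(\int f\Big)\,Q\,T(X).
\end{equation}
This is not affected by the changes made to the photon lines. The charge
commutes with all the factors, and it annihilates $\Omega$ and $\Psi$. The
generating functionals $e^{U}$ and $Oe^{U}$ are therefore invariant under
$B\to B+f(x^+)dx^+$, and so are $U$ and $O$.

(b) Charge conjugation makes $r$ even. The transverse rotation by $\pi$
multiplies the derivative by $(-1)^{d+|w|}$, so we may assume $d+|w|\leq2$.

Let $r\geq4$. If some leg has an index other than $+$, take its momentum as the
dependent one. By (a), every $+$ leg must then be differentiated, which gives
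$d+|w|\geq r$. If all indices are $+$, the same argument gives $|w|\geq r-1$.
Both contradict $d+|w|\leq2$.

Let $r=2$. The kernel decreases rapidly in $\bm x-\bm y$. It thus defines a
current $R^a[B](x)$ for each $B$ that is polynomial in $\bm y$. The map
$B\mapsto R[B]$ is covariant under translations in $\bm x$ and under the null
rotations \eqref{null}.

Take $B=f(y^+)dy^i$ or $B=y^if(y^+)dy^+$. These transformations change $B$ only
by terms $\tilde f(y^+)dy^+$, so by (a) $R[B]$ is invariant. An invariant vector
field has $R^+=R^\perp=0$. This is the familiar fact that a plane wave does not
polarize the vacuum \cite{Schwinger}. It disposes of the indices $(\perp,\perp)$
with $w=0$ and $(\perp,+)$ with $|w|=1$. The case $(-,+)$ with $w=0$ is covered
by (a).

Only $(+,+)$ remains. Let $B$ be a sum of forms $q(\bm y)f(y^+)dy^+$, with
polynomials $q$ of weight at most two. By the cases already treated and by
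parity, $R^\perp[B]=0$. This class of forms is stable under null rotations, and
these send $R^\perp$ to $R^\perp+\beta R^+$. Hence $R^+[B]=0$. $\blacksquare$

\subsection{Inductive bounds and removal of the regulator}

Put $\langle k\rangle_j=1+\sum_i\left(|k_{i+}|+|\bm k_i|_*/\lambda_j\right)$.
Then $\langle k\rangle\leq C\langle k\rangle_j^2$, and $\langle k\rangle_j$
increases with $j$.

\textbf{Lemma 7:} \textit{At each order there is a $p$ such that, for every
$\epsilon>0$, $r\geq1$ and $|w|\leq5$,}
\begin{equation}\label{bounds}
|\partial^wU^j_r|\leq C_\epsilon\mu^{-\epsilon}\lambda_j^{4-d-|w|}\langle k\rangle_j^p,\qquad
|\partial^wO^j_r|\leq C_\epsilon\mu^{-\epsilon}\lambda_j^{1-d-|w|}\langle k\rangle_j^p.
\end{equation}
\textit{Moreover, $|O^j_0-O^{j-1}_0|\leq C_\epsilon\mu^{-\epsilon}\lambda_j$.}

\textit{Proof:} We use induction upwards in the order and, at fixed order,
downwards in $r$. This is possible because $r$ cannot exceed the order.

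\emph{Increments.} The differences $U^j_r-U^{j-1}_r$ and $O^j_r-O^{j-1}_r$ are
finite sums of connected graphs with at least one line $C_j$. Their vertices are
kernels $U^{j-1}$, together with exactly one kernel $O^{j-1}$ in the second
case. Each vertex has lower order, or the same order and more legs. The
induction hypothesis therefore applies to it.

Replace $C_j$ by $C_j^\Lambda$, differentiate, and then set
$\Lambda=\mu^{-\epsilon}\langle k\rangle$. By Lemma~4(a) with $N$ large, the
error is at most $C\mu^4\langle k\rangle^c$. This is below the right-hand sides
of Eq.~\eqref{bounds}.

The remaining integrals converge absolutely by Lemma~5. Consider a graph with
$I$ lines and $v$ vertices of type $U$. Each independent spatial momentum
contributes $\lambda_j^4$, and the dimensions of the contracted legs cancel
between lines and vertices. Without an $O$ vertex, the exponent of $\lambda_j$
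is
\begin{equation*}
4(I-v+1)-4I+4v-d-|w|=4-d-|w|.
\end{equation*}
With an $O$ vertex it is $4(I-v)-4I+4v+1-d-|w|=1-d-|w|$. The powers of $\Lambda$
cost $\mu^{-c\epsilon}\langle k\rangle^c$, with $c$ independent of $\epsilon$.
After renaming $\epsilon$, the increments thus obey Eq.~\eqref{bounds}. For
$r=0$ this proves the last assertion.

\emph{Nonpositive exponents.} If the exponent of $\lambda_j$ in
Eq.~\eqref{bounds} is at most zero, sum the increments from scale $0$ to scale
$j$. The initial value is bounded by Lemma~4(b). The number of terms is
$O(|\log\mu|)$, which is absorbed in $\mu^{-\epsilon}$.

\emph{Positive exponents.} First take zero spatial momenta. For $U$, the value
at scale $J$ vanishes by Lemma~6(b). The increments between $j$ and $J$ form a
geometric series, which gives Eq.~\eqref{bounds}. For $O$, the only case is
$d=|w|=0$, and the value vanishes by Lemma~6(a). To reach other momenta,
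integrate the next derivatives along the segment from the origin, in decreasing
order of $|w|$. Here we use $|k_\perp|\leq\lambda_j\langle k\rangle_j$ and
$|k_-|\leq\lambda_j^2\langle k\rangle_j^2$. Only weights up to five occur.
$\blacksquare$

\textit{Proof of Theorem 2:} By Lemmas 7 and 4(b), for each $j<J$ the product
$(X_\mu\Psi,X_{\mu'}\Psi)$ differs from a number independent of the masses by at
most
\begin{equation*}
C_\epsilon\mu^{-\epsilon}\lambda_j+C\mu^{1/2}\lambda_j^{-c}.
\end{equation*}
The same number approximates $\|X_\mu\Psi\|^2$ and $\|X_{\mu'}\Psi\|^2$. Choose
$\lambda_j$ of order $\mu^{1/(2c+2)}$ and $\epsilon$ small. Then
$\|X_\mu\Psi-X_{\mu'}\Psi\|\leq C\mu^\delta$ for $\mu/2\leq\mu'\leq\mu$.
Summation over dyadic masses gives convergence at this rate.

Now insert the projector onto $\Fp$ between the two vectors. This only deletes
$\varepsilon_3$ from the lines that cross it. All the lemmas remain valid, and
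the number in Lemma~4(b) is unchanged because $\varepsilon_3=0$ at $\mu=0$. The
projection thus preserves the norm of the limit, which must lie in $\Fp$.

Define $S^{(n)}(\gamma)\lim X_\mu\Psi=\lim S^{(n)}_\mu(\gamma)X_\mu\Psi$, and
likewise for the adjoint. To see that this is consistent, let a linear
combination $\Xi_\mu$ of vectors $X_\mu\Psi$ tend to zero. Then
$(\Phi,S^{(n)}_\mu\Xi_\mu)=(S^{(n)\dagger}_\mu\Phi,\Xi_\mu)\to0$ for every
neutral $\Phi\in\mathcal D\cap\Fp$, so $S_\mu^{(n)}\Xi_\mu\to0$. The identities
of Theorem~1 now pass to the limit order by order. $\blacksquare$

\section{The gauge terms at second order}\label{sec:second}

We put
\begin{equation}
\|\gamma\|^2_{1/2}=\int_0^\infty d\omega\,\omega|\hat\gamma(\omega)|^2,\qquad
J^a(k)=\int d^4x\,\gamma(x^+)e^{ikx}j^a(x).
\end{equation}
This norm is unchanged by the adiabatic scaling
$\gamma_\epsilon(t)=\gamma(\epsilon t)$. Inserting
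$1/(s-t-i0)=i\int_0^\infty d\omega\,e^{-i\omega(s-t)}$ in Eq.~\eqref{V} gives
\begin{equation}\label{intV}
\int ds\,dt\,V(s,t)=-2\|\gamma\|^2_{1/2}.
\end{equation}

Let $S^F_\mu$ be the operator obtained by deleting $V$ from Eq.~\eqref{Sdef}.
This is the prescription of Ref.~\cite{AP2}. For a unit vector $\Psi$ without
photons, define
\begin{equation}
\Gamma(\gamma)=\lim_{\mu\to0}2\operatorname{Re}
\big(\Psi,[S_\mu^{F(2)}(\gamma)-S_\mu^{(2)}(\gamma)]\Psi\big).
\end{equation}
Since $S_\mu$ is unitary and the first orders agree, $\Gamma$ is also the
violation of probability conservation by $S^F$ at order $e^2$.

\textbf{Theorem 3:} \textit{Let $\gamma\neq0$.}

\textit{(a) For $\Psi\in\mathcal D$ without photons,}
\begin{equation}\label{charged}
\|S^{(1)}_\mu(\gamma)\Psi\|^2=\frac{e^2}{2\pi^2}\|\gamma\|^2_{1/2}\|Q\Psi\|^2\log\frac1\mu+O(1).
\end{equation}

\textit{(b) Let $\Psi$ be an electron--positron state with fixed helicities and
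a wave function $\psi\in C_c^\infty(\{p_{1-},p_{2-}>0\})$, normalized with
respect to $d^3\bm p_1d^3\bm p_2$. Put $v_i=p_i/p_{i-}$. Then}
\begin{align}
\lim_{\epsilon\to0}\Gamma(\gamma_\epsilon)
&=e^2\int d^3\bm p_1d^3\bm p_2\,|\psi|^2\,I(v_1,v_2),\label{Glim}\\
I(v_1,v_2)&=\frac1{8\pi^2}\int ds\,dt\,V(s,t)
\log\frac{v_1^2v_2^2(s-t)^4}{[(v_1s-v_2t)^2]^2}.\label{I}
\end{align}
\textit{There are states for which this limit is strictly positive.}

\textit{Proof:} (a) The squared norm is
$e^2\int d\tilde k\sum\|\varepsilon\cdot J(k)\Psi\|^2$. The vector $J(k)\Psi$ is
smooth in $k$ and decreases rapidly on the forward cone. Also
$J^+(k)\Psi=\hat\gamma(k_+)Q\Psi+O(|\bm k|)$. With the azimuth $\vartheta$, the
measure is $dk_+dk_-d\vartheta/16\pi^3$ on $2k_+k_-\geq\mu^2$. The only term
that is not integrable at $\mu=0$ is
$(2k_+/k_-)|\hat\gamma(k_+)|^2\|Q\Psi\|^2$. It gives Eq.~\eqref{charged}.

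(b) Unitarity of the $T$-products and Eq.~\eqref{key} give
\begin{equation}\label{Gmom}
\Gamma(\gamma)=e^2\int d\tilde k\,\frac2{k_-}\operatorname{Re}
\big(k_aJ^a(k)\Psi,\,J^+(k)\Psi\big).
\end{equation}
By neutrality both vectors are $O(|\bm k|)$, which justifies setting $\mu=0$.

Replace $\gamma$ by $\gamma_\epsilon$ and $k$ by $\epsilon k$. The term in which
the pair annihilates has a frequency bounded away from zero, so it vanishes
faster than any power of $\epsilon$. Let $E(\bm p)=(p_\perp^2+1)/2p_-$, and let
$q_1=-q_2=\pm1$ be the charges. The rest of $\epsilon J^+\Psi$ has the wave
function
\begin{equation*}
\sum_iq_i\hat\gamma(\omega_i)\,\psi\big|_{\bm p_i\to\bm p_i+\epsilon\bm k},\qquad
\omega_i=k_++\frac{E(\bm p_i)-E(\bm p_i+\epsilon\bm k)}{\epsilon}.
\end{equation*}
By current conservation, the other vector in Eq.~\eqref{Gmom} is given by the
same formula with $\omega\hat\gamma(\omega)$ in place of $\hat\gamma(\omega)$.
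All explicit powers of $\epsilon$ cancel.

Since $E$ is convex, on the support of the $i$th term we have
$\omega_i\geq k\cdot v(\bm p_i+\epsilon\bm k)\geq c|k|$. For $|\bm k|\leq1$ we
also have $\omega_i=k_++O(|\bm k|)$. Both vectors are therefore
$O(|\bm k|\langle k\rangle^{-N})$, uniformly in small $\epsilon$. As
$|\bm k|^2/k_-=2k_++k_-$, dominated convergence gives Eq.~\eqref{Glim} with
\begin{equation*}
I=\sum_{i,j}q_iq_j\int d\tilde k\,\frac2{k_-}\operatorname{Re}
\left[(kv_i)\,\overline{\hat\gamma(kv_i)}\,\hat\gamma(kv_j)\right].
\end{equation*}
This is the gauge term for classical charges on the lines $x=v_is$. Restoring
$\mu$ and applying Eq.~\eqref{key} to these currents, we find
\begin{equation*}
I=\lim_{\mu\to0}\sum_{i,j}q_iq_j\int ds\,dt\,2V(s,t)
\operatorname{Re}\frac{\partial\Delta^+_\mu}{\partial\mu^2}(v_is-v_jt).
\end{equation*}
Now $\operatorname{Re}\partial\Delta^+_\mu(x)/\partial\mu^2
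=(16\pi^2)^{-1}\log|\mu^2x^2|+\text{const}+o(1)$. The terms independent of $x$
cancel by neutrality, and Eq.~\eqref{I} follows.

Finally, put $u=|v_1^\perp-v_2^\perp|$, so that
$(v_1s-v_2t)^2=(s-t)(v_1^2s-v_2^2t)-u^2st$. Let $u\to\infty$ at fixed
$v_i^2=1/p_{i-}^2$. Equation \eqref{intV} gives
\begin{equation}
I=\frac{\|\gamma\|^2_{1/2}}{\pi^2}\log u+O(1).
\end{equation}
Hence the limit is positive when $\psi$ is supported at large enough $u$.
$\blacksquare$

Part (a) shows that neutrality is necessary in Theorem~2. Part (b) shows that
terms with a derivative of the switching function need not vanish in the
adiabatic limit, whatever the profile. We integrate over the null plane first,
and we do not assume that the separate matrix elements converge. So (b) does not
contradict the conditional statement of Ref.~\cite{AP2}; it shows that its
conclusion does not hold unconditionally.

\section{Conclusions}\label{sec:conc}

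For switching in light-front time, the gauge terms of null-plane QED reduce
exactly to the dipole term in Eq.~\eqref{K}. Within an interval on which the
interaction is fully switched on, the photon line is that of Feynman gauge.
Elsewhere the dipole term restores unitarity. With it, the massless theory
exists at all orders on the neutral transverse Fock space. It has a trivial
vacuum and needs neither ghosts nor a prescription for $1/k_-$.

All statements concern formal power series. We have not shown that $S(\gamma)$
converges as $\gamma\to1$. For states containing charged particles, that limit
is expected to need modified asymptotic dynamics \cite{Duch2}. We have also not
treated non-Abelian theories, where the gauge field couples to itself and the
proof of Lemma~3 would have to be changed.

\appendix

\section{Decay along the null plane}\label{app:decay}

We prove Lemmas 1 and 4 together. The use of the spectrum condition in Step~2
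follows Theorem~0 of Ref.~\cite{EG}.

\emph{Step 1: clusters.} Insert at each vertex a partition of unity by lattice
translates of a function with small support, called a cell. Only finitely many
translates in $x^+$ occur. Fix a small $\ell>0$ and four linearly independent
timelike linear forms.

Suppose that a group of at most $n$ cells has diameter larger than $\ell$. Then
one of the four forms has a gap of size at least $c\ell/n$ among its values at
their centres. If the cells are small enough, the group splits at this gap into
two causally ordered parts, and the order is stable under small displacements.
Repeat this until all groups, called clusters, have diameter at most $\ell$.

On a product of cells, each $T$-product or its adjoint is now an ordered product
over clusters. A diagram becomes a finite sum of products of translation
invariant cluster distributions, joined by on-shell lines that connect all the
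clusters. The two copies of $\Psi$, if present, count as a first and a last
cluster at the origin.

\emph{Step 2: the spectrum condition.} Translate each cluster back to the origin
by a spatial lattice vector. The test functions, including the spatial cutoffs
in Eq.~\eqref{Kj}, then lie in a bounded subset of $C_c^\infty$. Up to an
external phase, the contribution of the product of cells is
\begin{equation}\label{cell}
\int\prod_ld\tilde k_l\,P_l(k_l)\,e^{-i\bm k_l\cdot\bm z_l}\;\Phi(k_l;k).
\end{equation}
Here $\bm z_l$ is the separation of the clusters joined by the line $l$, and
$P_l$ contains its spin factors and momentum cutoffs. For a line with $V$ we use
the first line of Eq.~\eqref{key}.

Let $q_\nu$ be the total momentum entering the cluster $\nu$. By translation
invariance, multiplication by $q_\nu$ amounts to a derivative of the test
function. Hence $\Phi$ and each of its derivatives are bounded by
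\begin{equation}
C_{N'}\Big(\langle k\rangle+\sum_l|k_l|\Big)^c\prod_\nu\langle q_\nu\rangle^{-N'},
\end{equation}
with $c$ independent of $N'$. For the copies of $\Psi$, the decrease in $q_\nu$
holds by the definition of $\mathcal D$.

Every line carries positive energy from a cluster to one further left in the
operator product. Passing through the clusters in order, we obtain
\begin{equation*}
\sum_l|k_l|\leq C\Big(\langle k\rangle+\sum_\nu|q_\nu|\Big).
\end{equation*}
This remains true for cut lines with masses $\mu$ and $\mu'$, because the
energies at their two ends differ by a factor of at most four. Thus $\Phi$
decreases rapidly in all the line momenta. A weight $(\sum|k_l|)^N$ in
Eq.~\eqref{cell} costs only a factor $C_N\langle k\rangle^N$.

\emph{Step 3: proof of Lemma 1.} Integrate by parts $p$ times in each $\bm k_l$.
There are no boundary terms, since the integrand is flat at $k_{l-}=0$. As
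$1/k_-\leq Ck_+/\mu^2$, Eq.~\eqref{cell} is bounded by
\begin{equation}\label{cellbound}
C\mu^{-c}\langle k\rangle^c\prod_l(1+|\bm z_l|)^{-p}.
\end{equation}
The lines connect all the clusters, and one cluster is held near the origin. The
sum over cells therefore converges absolutely. It still does after
differentiation in $k$, which only produces powers of the $\bm z_l$. Finally,
multiplication by $\sum k_{v+}$ replaces $f$ by $i\sum_v\partial f/\partial x_v^+$.
This gives the last factor in Eq.~\eqref{tau}.

The bound \eqref{cellbound} also holds for the diagrams of
Sec.~\ref{sec:massless}. It justifies setting $h=1$ in them, and rearranging
their integrations.

\emph{Step 4: proof of Lemma 4(a).} An internal line $C_j$ vanishes for
$|\bm x-\bm y|_*\leq1$, apart from the smooth subtraction term in $C_J$, which
is not mollified. For small $\ell$ it therefore joins different clusters. The
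causal order is stable under displacements in $\operatorname{supp}\varphi$. On
these cells, the mollified propagator thus equals the mollified Wightman
function. Cut lines always join different clusters.

The replacement consequently multiplies the integrand of Eq.~\eqref{cell} by a
product of factors $\hat\varphi(k_l/\Lambda)$. This product minus one is
$O(\Lambda^{-N}(1+\sum|k_l|)^N)$, together with its derivatives. Steps 2 and 3
then give the stated bound. The power of $1/\mu$ depends only on the order and
on the number of derivatives, and not on $N$.

\emph{Step 5: proof of Lemma 4(b).} At scale $j<J$, an internal photon line has
length at most $C\lambda_j^{-2}$. It supplies its factor in
Eq.~\eqref{cellbound} at the cost $\lambda_j^{-2p}$, without integration by
parts. On a cut line $|\bm k|_*\geq\lambda_j$, so
$1/k_-\leq C(1+k_+)\lambda_j^{-2}$. Fermion lines are massive, and the wave
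function of $\Psi$ absorbs all powers of $1/k_-$ on its own lines. No inverse
power of $\mu$ arises, and on the last three kinds of line the integrand changes
by $O(\mu\lambda_j^{-c})$ when the photon masses are set to zero.

By (T3), the subtraction in Eq.~\eqref{Kj} removes the only logarithm that is
not multiplied by $\mu^2$. The cluster distributions therefore converge with
error $O(\mu)$. For an internal line between two clusters, use the energy
$E=(\vec k^2+\mu^2)^{1/2}$ and the identity
\begin{equation*}
\frac{\partial}{\partial\mu^2}\int\frac{d^3\vec k}{2E}\,\Phi(E,\vec k)
=\int d^3\vec k\left(\frac{\partial_0\Phi}{4E^2}-\frac{\Phi}{4E^3}\right).
\end{equation*}
Subtract $\Phi(0)$ for $|\vec k|<1$. One finds that $\Delta^+_\mu$ and
$\partial\Delta^+_\mu/\partial\mu^2-(\log\mu)/8\pi^2$ converge with error
$O(\mu^{1/2})$. The convergence holds as tempered distributions of order at most
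one on the forward cone. A derivative of the phase in Eq.~\eqref{cell} costs at
most $C\lambda_j^{-2}$. Summing over the cells proves both assertions.
$\blacksquare$

\section{Normalizability}\label{app:norm}

Property (T1) is the Epstein--Glaser construction, and (T3) is its version with
smooth mass dependence \cite{HW,BDF}. We keep the usual power counting. With
$n_A$ external photons and $n_\psi$ external fermions, a normalization term is a
polynomial in the momenta and in the $M_l^2$. Its degree is at most
\begin{equation}
\omega=4-n_A-\tfrac32n_\psi,
\end{equation}
where each $M_l^2$ counts twice.

The proof of (T2) in Appendix~B of Ref.~\cite{DF} is written for one vector
field, so we recall why it covers several scalars. Assume the identities in
lower orders, with the usual contact terms for charged entries. The violation at
the $i$th current is then local, and so is a polynomial $P_i$ in the momenta. It
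vanishes at $p_i=0$, because the current generates the charge; this step does
not involve the bosonic lines.

If all entries are currents, we have a one-loop graph of ordinary QED, which is
treated in Ref.~\cite{DF}. Otherwise the momenta of the currents are independent
variables, and we subtract
\begin{equation*}
\int_0^1d\sigma\,\frac{\partial P_i}{\partial p_{ia}}\Big|_{p_i\to\sigma p_i}.
\end{equation*}
This term is covariant, has the allowed degree, and removes $P_i$. Divergences
at different currents commute, so it is transverse at the currents already
treated. After treating all of them, we average over permutations, relabellings
and charge conjugation, and take the part compatible with unitarity.

\textbf{Lemma 8:} \textit{If two such normalizations agree below order $n$, they
give the same terms containing $V$ in $S^{(n)}_\mu(\gamma)$.}

\textit{Proof:} Each factor $V$ comes with a derivative $\partial/\partial M_l^2$.
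A normalization term survives it only if $\omega\geq2$. Vacuum diagrams are
divided out, and diagrams with one external photon vanish by charge conjugation.
This leaves $n_A=2$, $n_\psi=0$, where the surviving term is independent of the
momenta. By (T2) it must vanish. $\blacksquare$

The gauge terms therefore bring no normalization constants of their own. In
particular, the arbitrary functions of $p_-$ permitted by the null-plane
splitting procedure \cite{AP2} are not needed.

\end{document}
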